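\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs,array}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
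\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\topw}{\operatorname{top}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tensorL}{\otimes^{\mathrm L}}

\title{Categorical Torelli for Landau--Ginzburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a quasi-homogeneous polynomial with an isolated singularity, and let $G$ be a finite group of symmetries of $f$ containing those induced by the grading. Suppose that the fixed spaces of the nontrivial elements of $G$ have large codimension in terms of the order of $G$. We prove that, among such pairs, the dg category of graded $G$-equivariant matrix factorizations determines both $f$ and $G$. The group may be nonabelian, the polynomial may be special, and the category may be Calabi--Yau. We deduce categorical Torelli theorems for weighted Fano hypersurfaces and for hypersurfaces with a group action. We also prove the classical generic Torelli theorem for weighted hypersurfaces of any degree with sufficiently many variables of degree one. The main tool is the shifted cotangent bundle of the Artinian algebra of invariants in the Jacobian ring. We extract from it the quotient singularity $\C^N/G$, and we recover the Jacobian ring from a universal cover.
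\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The categorical Torelli problem asks whether a Fano variety can be recovered from its Kuznetsov component. For a hypersurface, Orlov identified this component with a category of graded matrix factorizations \cite{Orl09}. Weighted hypersurfaces and hypersurfaces with a finite group action have similar descriptions. All three are therefore instances of one reconstruction problem, which we now formulate.

Let $S=\C[x_1,\dots,x_N]$ and $V=\Spec S$. Give the variables positive degrees $a_1,\dots,a_N$ without a common factor. A \emph{Landau--Ginzburg orbifold} is a pair $(f,G)$ such that
\begin{enumerate}
\item $f\in S$ is homogeneous of degree $d>2\max_ia_i$, with an isolated critical point;
\item $G\subset\GL(V)$ is a finite group which commutes with the grading, fixes $f$, and contains the subgroup $\mu_d$ of the grading torus $\C^*$.
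\end{enumerate}
The inequality in (i) excludes quadratic terms. The \emph{weight} of a homogeneous element is its degree divided by $d$. An isomorphism of orbifolds is a weight-preserving isomorphism of the polynomial rings which matches the polynomials and conjugates the groups. We write $\MF(f,G)$ for the dg category of matrix factorizations of $f$ that are equivariant under $G\cdot\C^*$. Equivalences are $\C$-linear Morita equivalences.

If $\sum_i a_i>d$, then $\MF(f,\mu_d)$ is the Kuznetsov component $\Ku(X)$ of the Fano hypersurface $X=V(f)$ in the weighted projective stack $\PP(a_1,\dots,a_N)$ \cite[Theorem~6.13]{BFK14}. If $G\subset\mathrm{SL}(V)$, then $\MF(f,G)$ is a Calabi--Yau category, and its Serre functor is of no use for reconstruction.

\subsection{Previous results}
The problem is well understood when the degree shift is given as extra structure. For hypersurfaces see \cite{HR19,Pir24}, and for all quasi-homogeneous polynomials see \cite{Lin26}. In the same spirit, Hua and Keller recovered an isolated hypersurface singularity from its dimension and its ungraded dg singularity category \cite{HK}. In these results the data determine the Jacobian ring $R=S/(\partial_1f,\dots,\partial_Nf)$, or its Tyurina quotient, and the Mather--Yau theorem applies.

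Without the extra structure one sees only an algebra of invariants in $R$. For ordinary hypersurfaces this is a Veronese subring. Lin, Rennemo and Zhang \cite{LRZ} and Lin and Zhang \cite{LZ26} proved categorical Torelli for smooth Fano hypersurfaces with $d\nmid N$. For $d\mid N$, Lin and Zhang bounded the number of partners, cubic fourfolds excepted. They also deduced uniqueness for $d\geq d_0$ from Voisin's generic Torelli theorem \cite{Voi22}; see \cite[Theorems~1.3 and~1.4]{LZ26}. Ouchi treated quintic threefolds \cite{Ouc26}. For cubic fourfolds uniqueness is false \cite{Per21}.

For weighted hypersurfaces, Donagi and Tu proved generic Torelli under restrictions coming from the symmetrizer lemma \cite{DT86}, and \cite{LRZ} proves categorical Torelli for two series of weights. The introduction of \cite{LRZ} asks whether the relevant Veronese subring determines a weighted Jacobian ring. We know of no earlier reconstruction theorem in which the group is also unknown.

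\subsection{Main results}
Our hypothesis concerns the number
\[
 \kappa(G)=\min_{g\in G,\ g\neq1}\operatorname{codim}_VV^g .
\]

\begin{theorem}\label{thm:main}
For every $n\geq3$ there is an integer $\kappa_0(n)$ with the following property. Let $(f,G)$ and $(f',G')$ be Landau--Ginzburg orbifolds with
\begin{equation}\label{eq:range}
 |G|,\,|G'|\leq n,\qquad \kappa(G),\,\kappa(G')\geq\kappa_0(n).
\end{equation}
If $\MF(f,G)\simeq\MF(f',G')$, then $(f,G)$ and $(f',G')$ are isomorphic. The same conclusion holds if
\[
 \MF(f,G)\otimes\mathcal C\simeq\MF(f',G')\otimes\mathcal C
\]
for some nonzero smooth and proper dg category $\mathcal C$.
\end{theorem}

The numbers of variables, the weights and the abstract groups are not assumed to agree. Two special cases are geometric. In the first, the group is $\mu_d$.

\begin{corollary}\label{cor:weighted}
Let $X$ and $X'$ be quasi-smooth weighted Fano hypersurfaces of degree at most $n$ whose equations satisfy condition \textup{(i)}. For each of them, assume that every prime dividing the degree is coprime to at least $\kappa_0(n)$ of the $a_i$. If $\Ku(X)\simeq\Ku(X')$, then an isomorphism of the ambient weighted projective stacks carries $X$ to $X'$.
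\end{corollary}

In the second, $f$ is an ordinary form, $H$ is a group of projective automorphisms of $X=V(f)$, and $G$ is the preimage of $H$ in the stabilizer of $f$. Then $\MF(f,G)$ is the equivariant category $\Ku(X)^H$.

\begin{corollary}\label{cor:equivariant}
Consider pairs $(X,H)$, where $X\subset\PP^{N-1}$ is a smooth hypersurface of degree $3\leq d<N$ with $N\geq\kappa_0(n)$, and $H$ is a group of projective automorphisms of $X$ with $d\,|H|\leq n$. Assume that the fixed locus in $\PP^{N-1}$ of every nontrivial element of $H$ has codimension at least $\kappa_0(n)$. Among such pairs, $(X,H)$ is determined by $\Ku(X)^H$.
\end{corollary}

Our method also applies to the classical period map.

\begin{theorem}\label{thm:classical}
For every $d\geq3$ there is an integer $s_0(d)$ with the following property. Suppose that $a_i<d/2$ for all $i$, and that at least $s_0(d)$ of the $a_i$ equal one. Let $X,Y\subset\PP(a_1,\dots,a_N)$ be quasi-smooth hypersurfaces of degree $d$, with $X$ very general. If
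\[
 H^{N-2}_{\prim}(X,\Q)\simeq H^{N-2}_{\prim}(Y,\Q)
\]
as rational Hodge structures, then an automorphism of $\PP(a_1,\dots,a_N)$ carries $X$ to $Y$.
\end{theorem}

Both theorems are consequences of a statement in commutative algebra. Put $A=R^G$, and let $A_{>D}$ be the ideal of elements of weight greater than $D$.

\begin{theorem}\label{thm:algebra}
There are integers $\kappa_0(n)$ and $D=D(n)$ such that two Landau--Ginzburg orbifolds satisfying \eqref{eq:range} are isomorphic whenever $A/A_{>D}\simeq A'/A'_{>D}$ as graded algebras.
\end{theorem}

\begin{remark}\label{rem:necessary}
It is not enough to assume that the number of variables is large. By \cite{Per21} there are nonisomorphic cubic fourfolds $V(g)$ and $V(g')$ with equivalent Kuznetsov components. Let $h$ be a smooth quartic form in any number of further variables. Then $g+h$ and $g'+h$ have degree $12$, with variables of degrees $4$ and $3$. By the Thom--Sebastiani theorem of \cite{BFK14},
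\[
 \MF(g+h,\mu_{12})\simeq\MF(g,\mu_3)\otimes\MF(h,\mu_4)\simeq\MF(g'+h,\mu_{12}).
\]
A graded change of coordinates cannot mix the two sets of variables, so these orbifolds are not isomorphic. Here $\kappa(\mu_{12})\leq6$.
\end{remark}

\subsection{Categorical Torelli for orbifolds: the current picture}
The table places these results next to the known ones.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.50\textwidth}>{\raggedright\arraybackslash}p{0.19\textwidth}>{\raggedright\arraybackslash}p{0.21\textwidth}}
\toprule
Class & Reconstruction & Reference\\
\midrule
Fano hypersurfaces with $d\nmid N$ or $d\geq d_0$ & holds & \cite{LRZ,LZ26}\\
Fano hypersurfaces with $N\geq\kappa_0(d)$ & holds & Corollary~\ref{cor:weighted}\\
Any weights and group, with $|G|\leq n$ and $\kappa(G)\geq\kappa_0(n)$ & holds & Theorem~\ref{thm:main}\\
Orbifolds with $\kappa(G)=6$ & can fail & \cite{Per21}; Remark~\ref{rem:necessary}\\
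\bottomrule
\end{tabular}
\end{center}
The first two rows leave only finitely many pairs $(d,N)$ of ordinary Fano hypersurfaces. Our constant is effective but very large: the proof gives $\kappa_0(n)=O(n^{18})$. In particular, we do not settle the low-dimensional cases of \cite[Question~1.6]{LZ26}, such as cubic sevenfolds. We also leave the following question open.

\begin{question}
Can $\kappa_0(n)$ in Theorem~\ref{thm:main} be chosen independently of $n$?
\end{question}

\subsection{Outline of the proofs}
If $G$ contains no reflections, then $V/G$ determines $V$ and $G$: one takes the universal cover of the smooth locus, as in Prill's work \cite{Pri67}. This does not apply to $\Spec A$, which has a single point, fixed by all of $G$. We therefore construct from $A$ a space that has many points.

The ring $R$ is a complete intersection, so it carries the cohomology operators $\chi_1,\dots,\chi_N$ of Gulliksen and Eisenbud \cite{Gul74,Eis80}. They are coordinates on the $(-1)$-shifted cotangent bundle $Z=\Spec K$ of $\Spec R$. The classical part of $Z$ is the scheme of singularities of Arinkin and Gaitsgory \cite{AG15}, and its reduced scheme is a copy of $V$.

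The same construction can be applied to $A$. The discrepancy between the result and $K^G$ consists of homomorphisms into $R$ from modules supported on the fixed spaces. Such homomorphisms have large weight when $\kappa(G)$ is large. Hence $A$ determines $K^G$ in a range of weights. Degree bounds for the syzygies of invariants, in the manner of Chardin and Symonds \cite{CS16}, then show that $A$ determines a Postnikov truncation of $K^G$ in all weights.

We obtain in this way a derived thickening of $V/G$, and we take the universal cover of its smooth locus. Functions on the cover extend across the fixed spaces, modulo a power of the variables. This recovers $R$ in a range containing its generators and relations. The derived structure is needed in the extension step, because the classical part of $Z$ may have too little depth.

For Theorem~\ref{thm:main}, we observe that Hochschild cohomology agrees with $A$ in low degrees. For Theorem~\ref{thm:classical}, we recover the same part of $A$ from the commutant of the infinitesimal variation of Hodge structure.

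\subsection{Organization}
Section~\ref{sec:invariants} contains the weight estimates. Section~\ref{sec:operators} introduces $K$ and recovers its invariants from $A$. Theorems~\ref{thm:algebra}, \ref{thm:main} and~\ref{thm:classical} are proved in Sections~\ref{sec:reconstruction}, \ref{sec:categorical} and~\ref{sec:classical}, respectively.

\section{Invariants of the Jacobian ring}\label{sec:invariants}

This section bounds the weights in a minimal model of $A$ and measures the failure of $A\to R$ to be \'etale. Fix an orbifold $(f,G)$ with $|G|\leq n$, and put $\kappa=\kappa(G)$. Since $d\leq n$, the weights $q_i=a_i/d$ satisfy
\begin{equation}\label{eq:weights}
 \frac1n\leq q_i\leq\frac12-\frac1{2n}.
\end{equation}
In particular $f\in\mm^3$, where $\mm=(x_1,\dots,x_N)$. Write $f_i$ and $f_{ij}$ for the partial derivatives. The $f_i$ form a regular sequence, so $R$ is Artinian and Gorenstein, with socle of weight $c=\sum_i(1-2q_i)$.

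Complexes are indexed homologically unless upper indices are used. For a graded vector space $H$, we denote by $\topw H$ the supremum of the weights occurring in $H$.

\subsection{Minimal models}
All dg algebras are graded-commutative and carry a weight grading preserved by the differential. We call such an algebra $E$ \emph{positive} if it lies in nonnegative degrees and weights, and its part of weight zero is $\C$. It then has a \emph{minimal model} $\C[T]\to E$. This is a quasi-isomorphism from a free algebra on generators of positive weight with decomposable differential. We use the following standard properties in characteristic zero; see \cite{Avr98,FHT01}.
\begin{enumerate}
\item Quasi-isomorphic algebras have isomorphic minimal models. An isomorphism of ordinary graded algebras lifts to their minimal models.
\item The dg subalgebra generated in weights at most $m$ is the same for the minimal models of $E$ and $E/E_{>m}$.
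\item $\Tor^E(\C,\C)\simeq\Sym(T[1])$. In particular, the generators of degree $i$ span a subspace of $\Tor^E_{i+1}(\C,\C)$.
\end{enumerate}
Any additional grading is carried along in these constructions.

The next lemma adapts the change-of-rings estimates of \cite{CS16} to dg algebras.

\begin{lemma}\label{lem:syzygy}
Let $G$ act on a positive dg algebra $E$. Suppose that the minimal model of $E$ has finitely many generators, each of degree zero and weight less than $1/2$, or of degree one and weight less than $1$. Then the generators of degree $i$ in the minimal model of $E^G$ have weight at most $(i+1)n$.
\end{lemma}

\begin{proof}
Put $B=E^G$ and $Q=E\tensorL_B\C$, and let $t_l=\topw H_l(Q)$. By the Noether bound \cite{Fog01}, every product of $|G|$ elements of positive weight in $H_0(E)$ lies in the ideal generated by the invariants of positive weight. Thus $t_0\leq(n-1)/2$. Every $H_l(Q)$ is a module over $H_0(Q)$.

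Consider the spectral sequence
\[
 \Tor^E_p\bigl(\C,H_l(Q)\bigr)\ \Longrightarrow\ \Tor^B_{p+l}(\C,\C).
\]
Since $\topw\Tor_p^E(\C,\C)\leq p/2$, the term on the left has weights at most $t_l+p/2$. The augmentation $E\to\C$ factors as a map of $B$-modules through the Reynolds operator $E\to B$. Hence the edge map $H_i(Q)\to\Tor_i^B(\C,\C)$ is zero for $i>0$.

It follows that the space $\C\otimes_{H_0(E)}H_i(Q)$ of minimal generators is exhausted by incoming differentials, and that only terms with $p\geq1$ contribute to $\Tor_i^B(\C,\C)$. For $i>0$ we obtain
\[
 t_i\leq\max_{l<i}\Bigl(t_l+\frac{i-l+1}2\Bigr)+\frac{n-1}2,\qquad
 \topw\Tor^B_i(\C,\C)\leq\max_{l<i}\Bigl(t_l+\frac{i-l}2\Bigr).
\]
Induction gives $t_i\leq(n-1)/2+i(n+1)/2$, and then $\topw\Tor_i^B(\C,\C)\leq in$. Property (iii) finishes the proof.
\end{proof}

The minimal model of $R$ is the $G$-equivariant Koszul complex
\[
 \mathcal R=S\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_N),\qquad \partial\xi_i=f_i.
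\]
Lemma~\ref{lem:syzygy} therefore applies to $E=R$ and $E^G=A$.

\subsection{Complexes supported on the fixed spaces}
We first estimate the effect of setting some variables equal to zero.

\begin{lemma}\label{lem:koszul}
Let $y_1,\dots,y_s$ be part of a homogeneous system of linear coordinates on $V$. Then
\[
 \topw\Tor^S_p\bigl(S/(y_1,\dots,y_s),R\bigr)\leq c-\frac s{2n}+p.
\]
\end{lemma}

\begin{proof}
Assume that $y_i=x_i$, and put $\bar S=S/(x_1,\dots,x_s)$. The Tor groups are the homology of $\bar S\otimes_S\mathcal R$, and they have finite length. This complex is thus quasi-isomorphic to its local cohomology at $\mm$. Its $p$-th homology is a subquotient of
\[
 H^{N-s}_\mm(\bar S)\otimes\textstyle\bigwedge^{N-s+p}(\xi_1,\dots,\xi_N).
\]
The first factor has weights at most $-\sum_{i>s}q_i$. A monomial in the second omits $s-p$ of the $\xi_i$, each of weight $1-q_i>1/2$. So all weights are at most $c+\sum_{i\leq s}q_i-(s-p)/2$. Now apply \eqref{eq:weights}.
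\end{proof}

For $g\in G$ let $I_g\subset R$ be generated by the elements $\ell-g\ell$, where $\ell$ is a linear form. If $g\neq1$, these elements span at least $\kappa$ homogeneous linear coordinates. Put
\[
 I=\prod_{g\neq1}I_g.
\]

\begin{proposition}\label{prop:torsion}
Let $F$ be a complex of finitely generated graded free $R$-modules in degrees $\geq0$. Suppose that, for $i\leq i_0$, the generators of $F_i$ have weight at most $W$ and $I^eH_i(F)=0$. Then, for $i\leq i_0$, the module $H^i\Hom_R(F,R)$ vanishes in weights less than
\[
 \frac\kappa{2n}-W-(i+1)(en+2).
\]
\end{proposition}

\begin{proof}
Since $R$ is self-injective, the part of weight $w$ in $H^i\Hom_R(F,R)$ is dual to the part of weight $c-w$ in $H_i=H_i(F)$. Put $b=c-\kappa/(2n)+W$. We prove by induction on $i$ that
\begin{equation}\label{eq:top}
 \topw H_i\leq b+(i+1)(en+2).
\end{equation}

Fix $g\neq1$, and let $C_g$ be the Koszul complex over $R$ on the coordinates generating $I_g$. Lemma~\ref{lem:koszul}, applied to each term of $F$, gives $\topw H_i(C_g\otimes F)\leq b+i$. In the spectral sequence
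\[
 H_p(C_g\otimes H_l)\ \Longrightarrow\ H_{p+l}(C_g\otimes F),
\]
the term with $(p,l)=(0,i)$ is $H_i/I_gH_i$. It receives differentials only from terms with $l<i$ and $p=i-l+1$, whose weights are at most $\topw H_l+p$. By induction,
\[
 \topw(H_i/I_gH_i)\leq b+i(en+2)+2.
\]

The module $H_i$ is killed by a product $I_{g_1}\cdots I_{g_t}$ with $t\leq en$ and all $g_k\neq1$. Filter it by the submodules $I_{g_1}\cdots I_{g_k}H_i$. The $k$-th quotient is spanned by the images of $H_i/I_{g_k}H_i$ under multiplication by products of $k-1$ linear forms. These products have weight at most $en$, which proves \eqref{eq:top}.
\end{proof}

\subsection{The relative cotangent complex}
Write $\Tr=\sum_{g\in G}g:R\to A$. The following formula is a form of Lagrange interpolation.

\begin{lemma}\label{lem:trace}
For every $\delta\in I$ there are elements $u_k,v_k\in R$, with $v_k$ homogeneous of weight at most $(n-1)/2$, such that
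\begin{equation}\label{eq:lagrange}
 \sum_kh(v_k)u_k=\begin{cases}\delta,&h=1,\\0,&h\in G\setminus\{1\}.\end{cases}
\end{equation}
Consequently, $\delta a=\sum_ku_k\Tr(v_ka)$ for all $a\in R$.
\end{lemma}

\begin{proof}
The elements $\delta$ with this property form an ideal. We may thus assume that $\delta=\prod_{g\neq1}(\ell_g-g\ell_g)$, with homogeneous linear forms $\ell_g$. Expand
\[
 \prod_{g\neq1}(\ell_g\otimes1-1\otimes g\ell_g)=\sum_kv_k\otimes u_k.
\]
The left side of \eqref{eq:lagrange} is then $\prod_{g\neq1}(h\ell_g-g\ell_g)$, which has the stated values. For the last assertion, multiply \eqref{eq:lagrange} by $h(a)$ and sum over $h$.
\end{proof}

\begin{proposition}\label{prop:cotangent}
The module $H_i(L_{R/A})$ is killed by $I^{2i+2}$.
\end{proposition}

\begin{proof}
Let $E=R\tensorL_AR$, and let $\mathcal I$ be the fibre of the multiplication $E\to R$. Fix $\delta\in I$ and put $t=\sum_kv_k\otimes u_k\in H_0(E)$, with the notation of Lemma~\ref{lem:trace}. We claim that $(\delta\otimes1)t$ kills $H_*(\mathcal I)$.

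By that lemma, multiplication by $\delta$ on $R$ factors $A$-linearly through a free $A$-module. So $\delta\otimes1$ kills $H_i(\mathcal I)=\Tor_i^A(R,R)$ for $i>0$. For $i=0$, define ring homomorphisms $\pi_h:R\otimes_AR\to R$ by $\pi_h(a\otimes b)=h(a)b$. The trace formula gives
\[
 (\delta\otimes1)z=\sum_ku_k\otimes\sum_hh(v_k)\pi_h(z)\qquad(z\in R\otimes_AR).
\]
If $z\in H_0(\mathcal I)=\ker\pi_1$, then $\pi_h(tz)=0$ for every $h$, by \eqref{eq:lagrange}. Applying the displayed formula to $tz$ proves the claim.

The image of $(\delta\otimes1)t$ in $R$ is $\delta^2$. The spectral sequence with terms $\Tor^E_p(H_l(\mathcal I),R)$ now shows that $\delta^{2i+2}$ kills
\[
 H_i(\mathcal I\tensorL_ER)\simeq H_{i+1}(R\tensorL_ER).
\]
In characteristic zero $R\tensorL_ER\simeq\bigoplus_j\Sym^j(L_{R/A}[1])$ \cite{Qui70}, so this module has $H_i(L_{R/A})$ as a summand. By polarization, the powers $\delta^{2i+2}$ with $\delta\in I$ generate $I^{2i+2}$.
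\end{proof}

\section{The algebra of cohomology operators}\label{sec:operators}

We now attach to $R$ a dg algebra $K$ with reduced spectrum $V$, and show that $A$ determines the low homological degrees of $K^G$. Fix the constants
\begin{equation}\label{eq:constants}
 r=n^2,\qquad m=(r+2)n,\qquad D=m+(2nm+1)n.
\end{equation}
From now on, ``$\kappa$ is large'' means that $\kappa$ exceeds a number depending only on $n$.

\subsection{Definition and computation}
Let $B$ be $R$ or $A$, with minimal model $\mathcal B=\C[T]$. The cotangent complex $L_B=\Omega_{\mathcal B}\otimes_{\mathcal B}B$ is free over $B$ on the symbols $dt$, for $t$ in a basis of $T$. Define
\begin{equation}\label{eq:Pi}
 \Pi(B)=\bigoplus_{j\geq0}\Hom_B\bigl(\Sym^j_B(L_B[-1]),B\bigr).
\end{equation}
Here $dt\in L_B[-1]$ has degree $\deg t-1$. The coproduct on the symmetric algebra makes $\Pi(B)$ a graded-commutative dg algebra. We call $j$ the \emph{order}. A homomorphism of order $j$ which raises weights by $w$ is assigned the weight $w+j$. Thus $\Pi(B)$ is bigraded by order and weight, in addition to its homological degree.

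For $B=R$, the complex $L_R$ has the basis $dx_i,d\xi_i$, and its differential is the Hessian matrix. Let $\epsilon_i,\chi_i$ be the dual basis, with suitable signs. Then
\begin{equation}\label{eq:K}
 K:=\Pi(R)=R[\chi_1,\dots,\chi_N]\otimes\textstyle\bigwedge(\epsilon_1,\dots,\epsilon_N),\qquad
 \partial\epsilon_i=\displaystyle\sum_jf_{ij}\chi_j.
\end{equation}
The element $\chi_i$ has degree zero and weight $q_i$, and $\epsilon_i$ has degree one and weight $1-q_i$. Both have order one. The span of the $\chi_i$ is isomorphic to the span of the $x_i$ as a representation of $G$. Since $R$ is Artinian, we obtain a $G$-equivariant isomorphism
\begin{equation}\label{eq:reduced}
 \bigl(\Spec H_0(K)\bigr)_\red=\Spec\C[\chi_1,\dots,\chi_N]\simeq V.
\end{equation}
The algebra $K$ is positive, with minimal model
\[
 \widetilde K=\mathcal R[\chi_1,\dots,\chi_N]\otimes\textstyle\bigwedge(\epsilon_1,\dots,\epsilon_N).
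\]
So Lemma~\ref{lem:syzygy} applies to $K$ as well.

\subsection{Comparison in bounded weight}
The algebra $\Pi(A)$ can have elements of negative degree and of negative weight. We cut out a finite part of it in two steps. First take the dg subalgebra of $\tau_{\geq0}\Pi(A)$ spanned by the elements of nonnegative weight. Then divide by the dg ideal spanned by the elements of weight greater than $m$ or of order greater than $nm$. Denote the result by $\Pi^\flat(A)$.

\begin{lemma}\label{lem:finite}
The bigraded dg algebra $\Pi^\flat(A)$ is determined up to isomorphism by $A/A_{>D}$.
\end{lemma}

\begin{proof}
The definition involves only the part of $\Sym^j(L_A[-1])$ of degree at most one, for $j\leq nm$. A monomial $dt_1\cdots dt_j$ in this part satisfies $\sum_k(\deg t_k+1)\leq2j+1$. By Lemma~\ref{lem:syzygy}, its weight is at most $(2j+1)n$. A homomorphism of weight at most $m$ sends it to an element of $A$ of weight at most $D$. Hence the elements, products and differentials of $\Pi^\flat(A)$ involve only the parts of $A$ and of its minimal model of weight at most $D$. These are determined by $A/A_{>D}$, by properties (i) and (ii) of minimal models.
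\end{proof}

\begin{proposition}\label{prop:comparison}
If $\kappa$ is large, there is a quasi-isomorphism of bigraded dg algebras
\[
 K^G/(K^G)_{>m}\longrightarrow\Pi^\flat(A).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the map.} The map $\mathcal R^G\to A$ is a surjective quasi-isomorphism, so the minimal model $\mathcal A\to A$ lifts to $\mathcal A\to\mathcal R^G$. This gives a $G$-equivariant chain map
\[
 \beta:L_A\otimes_AR\longrightarrow L_R
\]
with cone $L_{R/A}$, where $G$ acts on the source through $R$. Apply $\Hom_R(-,R)$ to the maps $\Sym^j(\beta[-1])$ and take invariants. We obtain a homomorphism $K^G\to\Pi(A)$ of bigraded dg algebras. It lands in the part of $\tau_{\geq0}\Pi(A)$ of nonnegative weight, because $K$ is positive. It therefore induces a map as in the statement. By \eqref{eq:weights}, an element of $K$ of weight at most $m$ has order at most $nm$.

\smallskip\noindent\emph{Step 2: the cone.} In order zero the map is the identity of $A/A_{>m}$. Fix $1\leq j\leq nm$, and let $F$ be the cone of $\Sym^j(\beta[-1])[j]$. It is a complex of finite free modules in degrees $\geq0$. By Lemma~\ref{lem:syzygy}, its generators in degrees at most $j+1$ have weight at most $W=(2j+1)n$.

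In characteristic zero, $F$ is a summand of the cone of $\beta^{\otimes j}$. That cone is an iterated extension of $j$ complexes of the form $P\otimes_RL_{R/A}$, where $P$ is a complex of free modules in degrees $\geq0$. Filtering $P$ by degree and using Proposition~\ref{prop:cotangent}, we see that $H_i(P\otimes_RL_{R/A})$ is killed by $I^{2(i+1)^2}$. Hence
\[
 I^eH_i(F)=0\quad(i\leq j+1),\qquad e=2j(j+2)^2.
\]

\smallskip\noindent\emph{Step 3: vanishing.} The numbers $j$, $W$ and $e$ are bounded in terms of $n$. For large $\kappa$, Proposition~\ref{prop:torsion} therefore shows that $H^i\Hom_R(F,R)$ contains no class raising weights by at most $m$, for $i\leq j+1$. The homology of degree $s$ and order $j$ in \eqref{eq:Pi} corresponds to $i=j-s$. By the long exact sequence, $K^G\to\Pi(A)$ is an isomorphism on homology in all degrees $s\geq0$, orders $j\leq nm$ and weights at most $m$. This is the assertion.
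\end{proof}

\subsection{Removing the bound on the weight}
Primes will denote the objects attached to a second orbifold $(f',G')$ with $|G'|\leq n$.

\begin{proposition}\label{prop:common}
Suppose that $\kappa$ and $\kappa'$ are large and that $A/A_{>D}\simeq A'/A'_{>D}$. Then there are a positive bigraded dg algebra $\mathcal M$ and homomorphisms
\[
 K^G\longleftarrow\mathcal M\longrightarrow K'^{G'}
\]
which induce isomorphisms on $H_i$ for all $i\leq r$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the dg subalgebra generated in weights at most $m$ in the minimal model of $K^G$, and define $\mathcal M'$ similarly. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:comparison}, the algebras $K^G/(K^G)_{>m}$ and $K'^{G'}/(K'^{G'})_{>m}$ are quasi-isomorphic. Properties (i) and (ii) of minimal models give $\mathcal M\simeq\mathcal M'$.

By Lemma~\ref{lem:syzygy}, every generator of degree at most $r+1$ in the minimal model of $K^G$ has weight at most $(r+2)n=m$. So $\mathcal M$ coincides with that model in degrees at most $r+1$, and it has the same homology in degrees at most $r$. The same holds for $\mathcal M'$.
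\end{proof}

\section{Reconstruction of the orbifold}\label{sec:reconstruction}

In this section we deduce Theorem~\ref{thm:algebra} from Proposition~\ref{prop:common}. We use one fact from derived algebraic geometry, the topological invariance of the \'etale site. It says that finite \'etale covers of a derived scheme are equivalent, by restriction, to finite \'etale covers of its reduced classical subscheme. This combines \cite[Theorem~7.5.0.6]{Lur17} with the classical invariance under nilpotent thickenings. By descent, it also holds equivariantly for the action of a torus.

\subsection{The universal cover}
Under the hypotheses of Proposition~\ref{prop:common}, taking the part of order zero in $H_0$ gives an isomorphism of graded algebras $\theta:A'\to A$.

\begin{proposition}\label{prop:cover}
Under these hypotheses, there are an isomorphism $G'\simeq G$ and an equivariant homomorphism of graded algebras
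\[
 \varphi:R'\longrightarrow R/\mm^r
\]
whose restriction to $A'$ is induced by $\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1: two covers.} Consider the affine derived schemes
\[
 Y=\Spec\tau_{\leq r}\mathcal M,\qquad Z=\Spec\tau_{\leq r}K,\qquad Z'=\Spec\tau_{\leq r}K'.
\]
Proposition~\ref{prop:common} gives morphisms $Z\to Y\leftarrow Z'$. They are equivariant for the two-dimensional torus defined by order and weight, once the denominators of the weights are cleared. By \eqref{eq:reduced},
\[
 V/G\simeq Y_\red\simeq V'/G'.
\]
Let $U\subset Y$ be the open subscheme whose points are the smooth points of $Y_\red$. Let $Z_U$ and $Z'_U$ be its preimages.

Put $\Phi=\bigcup_{g\neq1}V^g$. As $\kappa\geq2$, the group $G$ contains no reflections. The Chevalley--Shephard--Todd theorem then gives $(Z_U)_\red=V\setminus\Phi$. The group $G$ acts freely there, so the classical part of $Z_U\to U$ is a $G$-torsor. By Galois descent, the maps
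\[
 H_0(K)\otimes_{H_0(K)^G}H_i(K)^G\longrightarrow H_i(K)
\]
are isomorphisms over $U$. Thus $Z_U\to U$ is finite \'etale in the derived sense. The same holds for $Z'_U\to U$.

\smallskip\noindent\emph{Step 2: the covers agree.} The varieties $V\setminus\Phi$ and $V'\setminus\Phi'$ are simply connected, since the removed loci have codimension at least two. Both are universal covers of $U_\red$. Choose an isomorphism between them over $U_\red$. It identifies the deck groups $G$ and $G'$. It also commutes with the torus, because an action of a connected group has at most one lift to a covering space.

By topological invariance, this isomorphism extends to an equivalence $Z_U\simeq Z'_U$ over $U$, compatible with the finite groups and with the torus. We obtain an equivariant homomorphism of bigraded algebras
\begin{equation}\label{eq:first-map}
 H_0(K')\longrightarrow H^0R\Gamma(Z'_U,\OO)\simeq H^0R\Gamma(Z_U,\OO),
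\end{equation}
which is compatible with the maps from $H_0(\mathcal M)$.

\smallskip\noindent\emph{Step 3: extension across the fixed spaces.} Let $\mathfrak a\subset\widetilde K$ be the ideal generated by all $x_i$, $\xi_i$ and $\epsilon_i$. It is stable under $G$. It is also stable under the differential, because $f_i$ and $f_{ij}$ lie in $\mm$. The quotient
\[
 \overline K=\widetilde K/\mathfrak a^r
\]
is a complex of finite free $\C[\chi]$-modules in degrees $0,\dots,r-1$. In particular, $\widetilde K\to\overline K$ factors through $\tau_{\leq r}\widetilde K\simeq\tau_{\leq r}K$.

The local cohomology of $\C[\chi]$ with support in $\Phi$ vanishes in cohomological degrees less than $\kappa$. That of $\overline K$ therefore vanishes in cohomological degrees less than $\kappa-r+1$. For $\kappa\geq r+1$ this gives a homomorphism
\begin{equation}\label{eq:second-map}
 H^0R\Gamma(Z_U,\OO)\longrightarrow H^0R\Gamma(V\setminus\Phi,\overline K)\simeq H_0(\overline K)=H_0(K)/\mm^rH_0(K).
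\end{equation}
Its restriction to $H_0(K)$ is the quotient map. Define $\varphi$ as the part of order zero in the composite of \eqref{eq:first-map} and \eqref{eq:second-map}. Compatibility with $H_0(\mathcal M)$ gives the assertion about $\theta$.
\end{proof}

\subsection{From the Jacobian ring to the polynomial}
It remains to show that $\varphi$ identifies the generators and relations of the two Jacobian rings. The last step below is the usual Mather--Yau argument, carried out equivariantly.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
\emph{Step 1: $\varphi$ is bijective in weights at most one.} By \eqref{eq:weights}, the ideal $\mm^r$ lies in weights at least $r/n=n$. So $R\to R/\mm^r$ is bijective in weights less than $n$.

Let $a\in\ker\varphi$ be homogeneous of weight at most one, and let $v\in R'$ be homogeneous of weight at most $(n-1)/2$. Equivariance gives $\varphi(\Tr(va))=0$. The element $\Tr(va)$ lies in $A'$ and has weight less than $n$. Hence $\theta(\Tr(va))=0$, and so $\Tr(va)=0$. Lemma~\ref{lem:trace} now gives $I'a=0$.

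Apply Proposition~\ref{prop:torsion} to a free presentation of $R'/I'$, with $i_0=0$, $W=0$ and $e=1$. For large $\kappa'$, it shows that the annihilator of $I'$ is zero in weights at most one. Thus $a=0$. Exchanging the two orbifolds gives an injection in the opposite direction. The graded pieces of weight at most one therefore have equal dimensions, and $\varphi$ is bijective on them.

\smallskip\noindent\emph{Step 2: the polynomial rings.} The Jacobian ideals $J$ and $J'$ are generated in weights strictly between $1/2$ and $1$. Hence $S=R$ and $S'=R'$ in weights at most $1/2$. Restricting $\varphi$ to the variables defines an equivariant graded homomorphism $\widetilde\varphi:S'\to S$ which lifts $\varphi$. It is bijective in weights at most $1/2$, where all the generators lie. So it is bijective on indecomposable elements, and is an isomorphism. By Step~1 it identifies $J'$ with $J$ in weights at most one, and thus $\widetilde\varphi(J')=J$.

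We may now assume that $S'=S$ and $G'=G$, and that $f$ and $f'$ have the same Jacobian ideal $J$.

\smallskip\noindent\emph{Step 3: the polynomials.} Let $\mathcal G$ be the algebraic group of graded automorphisms of $S$ commuting with $G$. It acts on the space of $G$-invariant polynomials of weight one. The tangent space to the orbit of such a polynomial $h$ is the invariant part of weight one in its Jacobian ideal $J_h$.

Every $h$ on the affine line through $f$ and $f'$ satisfies $J_h\subset J$. The locus where equality holds is Zariski open in the line. It is therefore connected, and it contains $f$ and $f'$. Along this locus, the tangent spaces to the orbits are constant, and they contain $f'-f$ by Euler's identity. Mather's lemma \cite[Lemma~3.1]{Mat69} states that a connected submanifold which is tangent to the orbits, and along which the orbits have constant dimension, lies in one orbit. So an element of $\mathcal G$ carries $f'$ to $f$.
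\end{proof}

\begin{remark}
The strongest condition on $\kappa$ occurs in Proposition~\ref{prop:comparison}. There $j=O(n^4)$ and $e=O(n^{12})$, so Proposition~\ref{prop:torsion} allows us to take $\kappa_0(n)=O(n^{18})$.
\end{remark}

\section{Categorical Torelli}\label{sec:categorical}

To prove Theorem~\ref{thm:main}, we locate $A/A_{>D}$ in Hochschild cohomology and then cancel the factor $\mathcal C$.

\subsection{Hochschild cohomology in low degrees}

\begin{proposition}\label{prop:hh}
For integers $w$ with $0\leq2w<\kappa/n$, there are isomorphisms
\[
 \HH^{2w}(\MF(f,G))\simeq A_w,
\]
compatible with products.
\end{proposition}

\begin{proof}
Suppose first that $G$ is abelian. By \cite[Theorem~5.39]{BFK14}, Hochschild cohomology is the invariant part of a sum of sectors indexed by $g\in G$. The sector of $g$ is a free module of rank one over the Jacobian ring of $f|_{V^g}$. An element of weight $w$ in this ring contributes in cohomological degree
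\[
 2w+\sum_{i:\,gx_i\neq x_i}(1-2q_i),
\]
where the $x_i$ are homogeneous coordinates diagonalizing $g$. The sector of the identity is $R$, with its usual product; see also \cite{Shk20}. For $g\neq1$ the displayed degree is at least $\kappa/n$, by \eqref{eq:weights}. This proves the abelian case.

In general, $\MF(f,G)$ is the equivariant category of $\mathcal D=\MF(f,\mu_d)$ for the group $H=G/\mu_d$. By \cite{Perry21},
\[
 \HH^*(\mathcal D^H)\simeq\Bigl(\bigoplus_{h\in H}\HH^*(\mathcal D,h)\Bigr)^H,
\]
and the inclusion of $\HH^*(\mathcal D)^H$ is multiplicative. The component at $h$ of an invariant class is invariant under $h$. The preimage of $\langle h\rangle$ in $G$ is abelian, since $\mu_d$ is central. The case already treated shows that $\HH^i(\mathcal D,h)^{\langle h\rangle}=0$ for $h\neq1$ and $i<\kappa/n$. So only $\HH^*(\mathcal D)^H$ contributes in these degrees, and it equals $R^G$ there.
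\end{proof}

\subsection{Cancellation}
The next lemma is an instance of Lov\'asz's counting argument \cite{Lov67}.

\begin{lemma}\label{lem:cancel}
Let $B$, $B'$ and $C$ be finite-dimensional $\Z$-graded, graded-commutative $\C$-algebras, with $C\neq0$. If $B\otimes C\simeq B'\otimes C$, then $B\simeq B'$.
\end{lemma}

\begin{proof}
Homogeneous elements of nonzero degree are nilpotent, so $C$ has a graded augmentation. Spread out the algebras, the augmentation and the isomorphism over a finitely generated subring of $\C$ containing $1/2$. Reduce modulo a maximal ideal, whose residue field is finite.

The tensor product is the coproduct of graded-commutative algebras. Thus, for every finite such algebra $T$,
\[
 \#\Hom(B,T)\cdot\#\Hom(C,T)=\#\Hom(B',T)\cdot\#\Hom(C,T).
\]
The second factor is nonzero because $C$ is augmented. Sorting homomorphisms by their images and using induction on $\#T$, we find that $B$ and $B'$ have equally many surjections onto $T$. In particular, $B$ surjects onto $B'$. The two algebras have the same dimension, so they are isomorphic over the residue field.

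The finite type scheme of isomorphisms between $B$ and $B'$ thus has a nonempty fibre at every closed point of the base. Its generic fibre is then nonempty, and has a complex point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge the constant of Theorem~\ref{thm:algebra} so that $\kappa_0(n)>2nD$. An equivalence induces an isomorphism of Hochschild cohomology algebras. By Proposition~\ref{prop:hh}, it gives $A/A_{>D}\simeq A'/A'_{>D}$, and Theorem~\ref{thm:algebra} applies.

For the second assertion, all categories involved are smooth and proper. Their Hochschild cohomology algebras are therefore finite-dimensional and satisfy the K\"unneth formula. Lemma~\ref{lem:cancel}, with $C=\HH^*(\mathcal C)$, shows that $\MF(f,G)$ and $\MF(f',G')$ have isomorphic Hochschild cohomology algebras. We conclude as before.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:weighted} and~\ref{cor:equivariant}]
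Let $\zeta\in\mu_d$ be nontrivial, and let $p$ be a prime dividing its order. Then $\zeta$ moves every variable whose degree is coprime to $p$. So $\kappa(\mu_d)\geq\kappa_0(n)$ in Corollary~\ref{cor:weighted}.

In Corollary~\ref{cor:equivariant} we have $|G|=d\,|H|$. A nontrivial scalar in $G$ fixes only the origin. For any other $g\neq1$, the space $\PP(V^g)$ lies in the fixed locus of a nontrivial element of $H$. Hence $\kappa(G)\geq\kappa_0(n)$. Theorem~\ref{thm:main} applies in both cases.
\end{proof}

\section{Generic Torelli for weighted hypersurfaces}\label{sec:classical}

In this section we prove Theorem~\ref{thm:classical}. We take $G=\mu_d$ and $n=d$, and we write $R_t$ for the part of $R$ of degree $t$, that is, of weight $t/d$. Let $y_1,\dots,y_s$ be the variables of degree one, and let $\mathfrak y\subset S$ be the ideal they generate. Then $\kappa(\mu_d)\geq s$.

\subsection{The commutant of the infinitesimal variation}
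Choose $0\leq k<d$ with $k\equiv-\sum_ia_i\pmod d$, and put
\[
 \mathcal H=\bigoplus_{w\geq0}R_{k+wd}.
\]
By the residue calculus of Griffiths and Steenbrink, $\mathcal H$ is the associated graded of the Hodge filtration on $H^{N-2}_\prim(X,\C)$. The derivative of the period map in the direction $h\in S_d$ is multiplication by $h$, after the graded pieces are rescaled by universal constants \cite{Ste77,DT86}.

Let $\mathcal T\subset\End(\mathcal H)$ be the space of these multiplication operators. Let $\mathcal E$ be the graded algebra of endomorphisms of $\mathcal H$ of nonnegative degree which commute with $\mathcal T$. The following is a variant of Donagi's symmetrizer argument \cite{Don83}.

\begin{proposition}\label{prop:commutant}
If $s$ is large in terms of $d$, then $A/A_{>D}$ acts faithfully on $\mathcal H/\mathcal H_{>k+Dd}$, and its image in the endomorphism algebra of this space equals the image of $\mathcal E$.
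\end{proposition}

\begin{proof}
\emph{Step 1: division by powers of $\mathfrak y$.} By Gorenstein duality, $\Ext^p_S(S/\mathfrak y,R)$ is dual to $\Tor_p^S(S/\mathfrak y,R)$. Lemma~\ref{lem:koszul} shows that it vanishes in weights less than $s/(2d)-p$. The module $S/\mathfrak y^e$ is filtered by copies of $S/\mathfrak y$ generated in degrees less than $e$. Taking $p=0,1$, we conclude that
\begin{equation}\label{eq:division}
 R\longrightarrow\Hom_S(\mathfrak y^e,R)
\end{equation}
is bijective in degrees at most $t$, provided that $s$ is large in terms of $d$, $e$ and $t$. All exponents and degrees used below are bounded in terms of $d$. Injectivity of \eqref{eq:division} for $e=k$ proves the faithfulness.

\smallskip\noindent\emph{Step 2: the lowest piece.} Clearly $A$ acts through $\mathcal E$. Conversely, let $\psi\in\mathcal E$ have degree $wd$, with $w\leq D$. We find $a\in R_{wd}$ such that $\psi(u)=au$ for every monomial $u$ of degree $k$ in the $y_i$. If $k=0$, take $a=\psi(1)$.

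If $k>0$, let $u'$ and $v$ be monomials in the $y_i$ of degrees $k-1$ and $d-1$. Then
\[
 vy_i\,\psi(y_ju')=\psi(vy_iy_ju')=vy_j\,\psi(y_iu').
\]
By injectivity of \eqref{eq:division} we may cancel $v$. The resulting identities are those imposed by the generating syzygies of $\mathfrak y^k$. So $\psi$ defines a homomorphism $\mathfrak y^k\to R$, and surjectivity of \eqref{eq:division} gives $a$.

\smallskip\noindent\emph{Step 3: the other pieces.} Let $z=x_{i_1}\cdots x_{i_l}$ be a monomial of degree $k+w'd$, with $w'\leq D$. Every monomial $v$ of degree $(l-w')d$ in the $y_i$ can be factored as
\[
 v=uv_1\cdots v_l,\qquad \deg u=k,\qquad \deg v_j=d-a_{i_j}.
\]
Both $v$ and $\prod_j(v_jx_{i_j})$ are products of elements of $S_d$, so they commute with $\psi-a$. Hence
\[
 v\,(\psi-a)(z)=(\psi-a)(vz)=\prod_j(v_jx_{i_j})\cdot(\psi-a)(u)=0.
\]
Injectivity of \eqref{eq:division} gives $\psi(z)=az$.
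\end{proof}

\subsection{From Hodge structures to generic Torelli}
The last step is the standard passage from variational to generic Torelli \cite{CDT87,Voi22}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Choose $s_0(d)\geq\kappa_0(d)$ so that Proposition~\ref{prop:commutant} holds for $s\geq s_0(d)$. Let $B\subset S_d$ be the open set of quasi-smooth equations. Primitive cohomology forms a polarizable variation of Hodge structure on $B$.

By the algebraicity of Hodge loci \cite{CDK95}, the triples consisting of two points of $B$ and an isomorphism of their rational Hodge structures are parametrized by countably many algebraic varieties. On each of them the isomorphism is flat. Stratify these varieties into smooth irreducible pieces on which the first projection to $B$ is either smooth or not dominant. A very general $X$ lies outside the images of the pieces of the second kind.

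The given isomorphism between the Hodge structures of $X$ and $Y$ therefore lies on a piece of the first kind. Every tangent vector to $B$ at $X$ lifts to this piece. Differentiating the two Hodge filtrations shows that the induced graded isomorphism $\mathcal H_X\simeq\mathcal H_Y$ carries $\mathcal T_X$ into $\mathcal T_Y$. By the faithfulness in Proposition~\ref{prop:commutant}, both spaces have dimension $\dim R_d$, which depends only on $d$ and the $a_i$. So they correspond to each other, and so do their commutants.

Proposition~\ref{prop:commutant} now identifies the algebras $A/A_{>D}$ of $X$ and $Y$. Theorem~\ref{thm:algebra} gives a graded automorphism of $S$ carrying one equation to the other.
\end{proof}

\end{document}
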